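\documentclass[11pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amsfonts}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hM}{\widehat{M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\sect}[1]{\refstepcounter{section}\bigskip\bigskip
  \noindent{\bf \thesection. #1}\par\nopagebreak\bigskip}
\newcommand{\sub}[1]{\bigskip\noindent{\it #1}\par\nopagebreak\medskip}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
  \item[\hskip\labelsep{\bfseries #1}]}{ Q.E.D.\end{trivlist}}
\newenvironment{remark}[1]{\begin{trivlist}
  \item[\hskip\labelsep{\bfseries Remark #1}]}{\end{trivlist}}

\begin{document}

\centerline{\bf ENERGY FUNCTIONALS AND BALANCED METRICS}
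\centerline{\bf ON FANO COMPLETE INTERSECTIONS}

\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} \ Every smooth Fano complete intersection is expected to carry a
K\"ahler-Einstein metric. We do not prove this conjecture. We prove its first finite
dimensional analogue, with no restriction on the dimension, codimension or degrees and
no genericity assumption. Quadric hypersurfaces aside, the quantized Ding functional of
the given embedding is proper, and there is a unique anticanonically balanced metric.
For every smooth Fano intersection of two or more quadrics, we also show that the Ding
functional, the Mabuchi energy and the Chen-Tian functional $E_1$ are proper on the
Bergman metrics of that embedding.

\bigskip\noindent
{\it Mathematics Subject Classification: 32Q20 (Primary), 14J45, 14M10 (Secondary)}

\sect{Introduction}

A Fano manifold without holomorphic vector fields is K\"ahler-Einstein exactly when its
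Ding functional or its Mabuchi energy is proper \cite{Ti2}. Song and Weinkove
\cite{SoWe} added the functional $E_1$ of Chen and Tian \cite{ChTi} to this list, and
asked about the notion of stability that it defines for a projective embedding. The
existence of the metric is now also known to be equivalent to K-polystability
\cite{CDS}, \cite{Ti3}. All of these conditions remain hard to verify on a given
manifold.

Complete intersections are the basic test. It is conjectured that all smooth Fano
complete intersections are K\"ahler-Einstein \cite[Conjectures 1.1, 1.2]{CDG}; see also
\cite[Problem 6]{XuZh}. Campo, DeVleming and Duarte Guerreiro \cite{CDG} proved this
for the general member of each family. Results for every smooth member cover, among
other cases, intersections of two quadrics \cite{AGP}, hypersurfaces of small index
\cite{Fu}, \cite{AbZh1}, \cite{AbZh2}, and cubic and quartic hypersurfaces (see
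\cite{LiXu} and its references). Tian \cite{Ti1} and Phong and Sturm \cite{PhSt}
computed the Mabuchi energy of the Bergman metrics of a hypersurface and of a complete
intersection. Benoist \cite{Bn} proved the Hilbert-Mumford inequalities for the
defining equations. These inequalities do not by themselves bound the energy, since the
formulas contain an integral that can degenerate at a singular limit.

Our results fall short of the conjecture, and they produce no new K\"ahler-Einstein
metric. They concern the metrics induced by the given embedding. In return, they apply
to every smooth member of the families considered.

We now fix notation. Throughout,
$$M=\{f_1=\cdots=f_c=0\}\subset\PP^{N-1}$$
is a smooth complete intersection of dimension $n$, with $d_i=\deg f_i\ge2$ and
$r=N-\sum d_i>0$. We exclude quadric hypersurfaces, which are homogeneous. Let
$\omega=\ddbar\log|x|^2$, so that $r\omega\in2\pi c_1(M)$. Let $\mu$ be the smooth
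volume form of mass one with Ricci form $r\omega$. The Ding functional is
$$F(\phi)=-\log\int_Me^{-r\phi}d\mu-rE_M(\phi),\qquad
E_M(\phi)=\frac{1}{(n+1)\int_M\omega^n}\sum_{j=0}^n\int_M\phi\,
\omega_\phi^j\wedge\omega^{n-j}.$$
A positive definite Hermitian form $H$ on $\C^N$ defines the Bergman potential
$\phi_H=\log(H(x)/|x|^2)$. If the eigenvalues of $H$ are $e^{t_1},\dots,e^{t_N}$, put
$$\tau(H)=\frac1N\sum_jt_j,\qquad\ell(H)=\max_jt_j-\tau(H).$$
The function $\ell$ is an exhaustion of the space of such forms modulo scaling. The
quantized Ding functional is
$$F_1(H)=-\log\int_Me^{-r\phi_H}d\mu-r\tau(H).$$
Its critical points are the {\it anticanonically balanced} forms of Donaldson
\cite{Do}. These are the forms for which, in $H$-orthonormal coordinates, the matrix
$$\int_M\frac{x_j\overline{x}_k}{H(x)}\,e^{-r\phi_H}d\mu$$
is a multiple of the identity.

Our first result is algebraic.

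\begin{theorem}\label{thm1}
Let $x_1,\dots,x_N$ be any basis of linear forms, and let $D_j=M\cap\{x_j=0\}$. Then
the pair $\left(M,\frac rN\sum_jD_j\right)$ is Kawamata log terminal.
\end{theorem}

It has the following analytic consequence.

\begin{theorem}\label{thm2}
There are constants $\epsilon,C>0$, depending on $M$, such that
$$F_1(H)\ge\epsilon\,\ell(H)-C$$
for all $H$. Moreover, $M$ has an anticanonically balanced form, which is unique up to
scaling.
\end{theorem}

For quadrics we can pass from $F_1$ to the functionals that govern the
K\"ahler-Einstein problem. Write $\nu(\phi)$ and $E_1(\phi)$ for the Mabuchi energy and
the Chen-Tian functional of $r\omega_\phi$ relative to $r\omega$. Write $J$ for the
Aubin-Yau functional, which satisfies $0\le J(\phi)\le\sup_M\phi-E_M(\phi)$.

\begin{theorem}\label{thm3}
Suppose that $d_1=\cdots=d_c=2$. Then there are constants $\epsilon,C>0$ such that
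$$\min\{F(\phi_H),\ \nu(\phi_H),\ E_1(\phi_H)\}\ge\epsilon J(\phi_H)-C$$
for all $H$.
\end{theorem}

\begin{remark}{1.1}
Theorem \ref{thm1} concerns the basis type divisors of Fujita and Odaka \cite{FuOd} for
the linear system $|\OO_M(1)|$. K-stability is determined by the same divisors for
$|\OO_M(k)|$ as $k\to\infty$ \cite{BlJo}. The link between basis type divisors and
balanced metrics is due to Rubinstein, Tian and Zhang \cite{RTZ}, and Section 4 follows
their idea. The new input is Theorem \ref{thm1}.
\end{remark}

\begin{remark}{1.2}
The proof of Theorem \ref{thm1} uses the positivity of the bundles $\OO(d_i-1)$. For
forms of degree $k$ these become $\OO(d_i-k)$, and the argument breaks down.
\end{remark}

Section 2 collects the facts that we need. In Section 3 we prove Theorem \ref{thm1} by
an induction on jets. Its ingredients are a tangency estimate of the kind found in
\cite{Za}, \cite{Bn} and the description of discrepancies by arcs \cite{Mu},
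\cite{ELM}. Section 4 contains the proof of Theorem \ref{thm2}. In Section 5 we prove
Theorem \ref{thm3}. There we write the Ding integral as a singular integral, as in the
circle method \cite{Bi}. We bound its high frequencies by a determinant, and its low
frequencies by the Moser-Trudinger inequality of projective space.

\sect{Properties of the functionals}

The letter $C$ denotes a positive constant that depends only on the equations $f_i$ and
may change from line to line.

\sub{2.1 The affine cone}

Let $\hM\subset\C^N$ be the cone over $M$. It has dimension $m=n+1=N-c$, and
\begin{equation}\label{eqe}
\sum_i(d_i-1)=m-r.
\end{equation}
On $\hM\setminus\{0\}$ the differentials $df_i$ are independent. The residue
$\Omega=dx_1\wedge\cdots\wedge dx_N/df_1\wedge\cdots\wedge df_c$ is therefore a nowhere
vanishing holomorphic $m$-form there, homogeneous of degree $r$. Integration along the
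lines through the origin gives
\begin{equation}\label{eqI}
I(H):=\int_{\hM}e^{-H}|\Omega|^2=c_0\int_Me^{-r\phi_H}d\mu,
\end{equation}
where $c_0>0$ is independent of $H$.

\sub{2.2 Restriction to a quadric}

For a smooth subvariety $Y\subset\PP^{N-1}$ of dimension $k$, define $E_Y$ by the same
formula as $E_M$, and put $V_Y=\int_Y\omega^k$. Let $q$ be a quadratic form that cuts
out a smooth divisor $Y'$ on $Y$, and let $g=\log(|q|/|x|^2)$. On $Y$ we have
$\ddbar g=\pi[Y']-\omega$. Integrating by parts in
$\int_Yg\,(\omega_\psi^k-\omega^k)$, we obtain
\begin{equation}\label{eqres}
(k+1)E_Y(\psi)=kE_{Y'}(\psi)+\frac1{V_Y}\int_Y(\psi-g)\,\omega_\psi^k
+\frac1{V_Y}\int_Yg\,\omega^k
\end{equation}
for every K\"ahler potential $\psi$. This is the induction formula for the Deligne
pairing.

\sub{2.3 Known results}

We use the following theorems.

\begin{enumerate}
\item[(a)] \cite[Theorem 2.1]{ELM} Let $G$ be a prime divisor over a smooth variety,
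with log discrepancy $A(G)$. Then there is a cylinder of codimension $A(G)$ in the arc
space on which every effective divisor $D$ has order at least $\textrm{ord}_GD$.

\item[(b)] \cite{DeKo} Suppose that plurisubharmonic functions $u_k$ converge in $L^1$
to $u$, and that $\alpha$ is less than the integrability exponent of $u$ on a compact
set. Then $e^{-2\alpha u_k}\to e^{-2\alpha u}$ in $L^1$ near that set. In particular,
the log canonical threshold of a holomorphic germ is at least that of its lowest order
homogeneous term. It is also at least that of its restriction to a submanifold.

\item[(c)] \cite{Br} Suppose that $\phi_{\textrm{Re}\,z}$ is smooth and
$\omega$-plurisubharmonic on $M\times\C$. Then $-\log\int_Me^{-r\phi_s}d\mu$ is a
convex function of $s$.

\item[(d)] \cite{DaRu} On $\PP=\PP^{N-1}$ the Ding functional is coercive modulo
automorphisms. Since $E_{\PP}(\phi_{H'})=\tau(H')$, this can be stated as follows.
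There is $\delta\in(0,1)$ such that for each K\"ahler potential $\psi$ on $\PP$ there
is a form $H'$ with $\tau(H')=E_{\PP}(\psi)$ and
$$-\log\int_{\PP}e^{-N\psi}\omega^{N-1}-NE_{\PP}(\psi)
\ge\delta\sup_{\PP}(\psi-\phi_{H'})-C.$$
The supremum is nonnegative, because the two potentials have the same energy.

\item[(e)] On a Fano manifold, $\nu\ge F-C$ \cite{Ti2} and $E_1\ge2\nu-C$ \cite{Pa}.
\end{enumerate}

\sect{The singularities of basis type divisors}

In this section we prove Theorem \ref{thm1}. Fix the coordinates $x_1,\dots,x_N$ and
put $\lambda=r/N\in(0,1)$. For $S\subset\{1,\dots,N\}$, let $P_S(x)$ be the matrix
$(\partial f_i/\partial x_j)$ with the columns $j\in S$ deleted.

\begin{lemma}\label{lemtan}
\begin{enumerate}
\item[(i)] Let $B\subset\hM$ be an irreducible closed cone on which $P_S$ has rank less
than $c$ everywhere. Then $\dim B\le|S|$.
\item[(ii)] Suppose that all $d_i=2$ and that $S\neq\emptyset$. Then $P_S$ does not
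vanish identically on any linear subspace $L\subset\hM$ of dimension $|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u=\dim B$, which we may assume is positive. Since $M$ is smooth, the Jacobian
matrix defines a surjection
$$\OO^N\longrightarrow\mathcal{N}=\bigoplus_i\OO(d_i-1)$$
on $\PP(B)$. Over the generic point, $\mathcal N$ has a quotient of rank one that kills
the columns $j\notin S$. After a projective birational modification of $\PP(B)$, this
extends to a quotient line bundle $\mathcal Q$. The bundle $\mathcal Q$ is generated by
the remaining $|S|$ columns. Also $\mathcal Q(-1)$ is nef, as it is a quotient of
$\bigoplus\OO(d_i-2)$. Hence $\mathcal Q^{u-1}\ge\deg\PP(B)>0$. The resulting map to
$\PP^{|S|-1}$ is therefore generically finite, and $u\le|S|$.

(ii) Here $c\ge2$. The vectors $(\partial f_i/\partial x_j)_{j\in S}$ for $i=1,2$
define two linear maps $L\to\C^S$ between spaces of equal dimension. Some nontrivial
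combination of them kills a nonzero point of $L$. If $P_S$ vanished on $L$, then $df_1$
and $df_2$ would be dependent at that point, contradicting smoothness.
\end{proof}

Let $s\ge1$, and let $a=(a_1,\dots,a_N)$ be an integer vector with $0\le a_j\le s$.
Write $|a|=\sum a_j$, and define
$$Z(a,s)=\left\{x\in(\C[t]/t^s)^N:\ t^{a_j}\mid x_j\ \textrm{ for all }j,\quad
f_i(x)\equiv0\bmod t^s\ \textrm{ for all }i\right\}.$$
This is a closed cone in $\C^{Ns}$. The main step is the following estimate.

\begin{proposition}\label{propjet}
The number
$$\Delta(a,s)=ms-\lambda|a|-\dim Z(a,s)$$
is nonnegative. It is positive unless $a_1=\cdots=a_N$.
\end{proposition}

\begin{proof}
We use induction on $s$. Let $Y$ be a component of $Z(a,s)$ of maximal dimension, and
let $B$ be the closure of its image under $x\mapsto x(0)$. Both are irreducible cones.
Put
$$S=\{j:a_j=s\},\qquad L=\{x\in\C^N:x_j=0\textrm{ whenever }a_j>0\},$$
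and write $k=|S|$, $u=\dim B$ and $v=\dim L$. Since $B\subset\hM\cap L$, we have
$u\le v$.

\medskip\noindent
{\it Case 1: $P_S$ has rank $c$ at the general point of $B$.}

If $s=1$, then $\dim Y=m-k$, so $\Delta(a,1)=(1-\lambda)k$. This vanishes only for
$a=0$.

If $s\ge2$, truncation maps $Y$ to $Z(a',s-1)$, where $a'_j=\min(a_j,s-1)$. Given the
truncation of a general point of $Y$, the coefficient of $t^{s-1}$ has $N-k$ free
entries and satisfies $c$ independent affine equations. Thus
$\dim Y\le\dim Z(a',s-1)+m-k$. Since $|a'|=|a|-k$, we get
$$\Delta(a,s)\ge\Delta(a',s-1)+(1-\lambda)k\ge0.$$
If $\Delta(a,s)=0$, then $k=0$, and $a=a'$ is constant by induction.

\medskip\noindent
{\it Case 2: $P_S$ has rank less than $c$ on all of $B$.}

By Lemma \ref{lemtan}(i), we have $u\le k$.

Suppose first that $s=1$. Then $Y=B$ and $u\le\min(k,N-k)$. Hence
$$u+\lambda k=(1-\lambda)u+\lambda(u+k)\le\frac{N+r}{2}=N-\frac12\sum_id_i\le m.$$
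Equality throughout would force all $d_i=2$ and $u=k=N/2$. Then $B=L$, so
$L\subset\hM$ and $P_S$ vanishes on $L$. This contradicts Lemma \ref{lemtan}(ii).
Therefore $\Delta(a,1)>0$.

Now let $s\ge2$. The fiber $Y_0=Y\cap\{x(0)=0\}$ contains the origin, so
$\dim Y_0\ge\dim Y-u$. Write its points as $x=ty$, with $y\in(\C[t]/t^{s-1})^N$. Define
$$a'_j=\max(a_j-1,0)\quad(j\notin S),\qquad a'_j=s-2\quad(j\in S),$$
so that $|a'|=|a|-N+v-k$. Let $Z'$ be the cone of all $y$ such that $t^{a'_j}\mid y_j$
and $f_i(y)\equiv0\bmod t^{s-d_i}$. The last condition is empty when $s\le d_i$.

Since $d_i\ge2$, the congruences for the $f_i$ do not involve the coefficients of
$t^{s-2}$. For $j\in S$, these coefficients of $y_j$ are thus free on $Z'$, whereas
they vanish on $Y_0$. Hence $\dim Z'\ge\dim Y_0+k$. On the other hand, by (\ref{eqe}),
the cone $Z(a',s-1)$ is cut out of $Z'$ by at most $m-r$ homogeneous equations. It
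follows that
$$\dim Y\le\dim Z(a',s-1)+u-k+m-r.$$
Using $\lambda N=r$, we can rewrite this as
\begin{equation}\label{eqstep}
\Delta(a,s)\ge\Delta(a',s-1)+(1-\lambda)(k-u)+\lambda(v-u)\ge0.
\end{equation}

Assume that $\Delta(a,s)=0$. By (\ref{eqstep}) and induction, $k=u=v$ and $a'$ is
constant. If $u=0$, then $a_j=a'_j+1$ for all $j$, so $a$ is constant. If $u>0$, then
$a'$ has an entry $0$ and an entry $s-2$. So $a'=0$, $s=2$ and $|a|=N$. This gives
$$\dim Y=2m-r=N+\sum_i(d_i-2).$$
But $Y$ lies in the $N$-dimensional vector space
$$\{z+t\xi:\ z\in L,\ \ \xi_j=0\textrm{ for }j\in S\}.$$
So all $d_i=2$, and $Y$ is this whole space. The equations of $Z(a,2)$ now say that
$L\subset\hM$ and that $P_S$ vanishes on $L$. This again contradicts Lemma
\ref{lemtan}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $G$ be a prime divisor over $M$, and put $a_j=\textrm{ord}_GD_j$. We must show that
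$A(G)>\lambda|a|$. This is clear if $a=0$. Otherwise $a$ is not constant, since the
$D_j$ have no common point.

The projection $\hM\setminus\{0\}\to M$ is a $\C^*$-bundle. So the cylinder given by
(a) pulls back to a cylinder of codimension $A(G)$ in the arc space of
$\hM\setminus\{0\}$. For large $s$, its truncation modulo $t^s$ has dimension $ms-A(G)$
and lies in $Z(a,s)$. By Proposition \ref{propjet},
$$A(G)\ge\lambda|a|+\Delta(a,s)>\lambda|a|.$$
\end{proof}

\sect{Properness of $F_1$}

\begin{proof}[Proof of Theorem \ref{thm2}]
For unitary coordinates $x_1,\dots,x_N$, write $\|x_j\|=|x_j|/|x|\le1$. By Theorem
\ref{thm1}, statement (b) and the compactness of the unitary group, there is
$\epsilon\in(0,1)$ such that
\begin{equation}\label{eqDK}
\int_M\prod_j\|x_j\|^{-2(\lambda+\epsilon)}d\mu\le C
\end{equation}
for all unitary coordinates.

Given $H$, choose such coordinates with $H=\sum e^{t_j}|x_j|^2$ and $t_1=\max t_j$.
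Then
$$e^{\phi_H}\ge e^{t_1}\|x_1\|^2,\qquad
e^{\phi_H}\ge e^{\tau(H)}\prod_j\|x_j\|^{2/N}.$$
Raise the first inequality to the power $\epsilon$ and the second to the power
$r-\epsilon$, and multiply. This gives
$$e^{-r\phi_H}\le e^{-r\tau(H)-\epsilon\ell(H)}\prod_j\|x_j\|^{-2(\lambda+\epsilon)}.$$
By (\ref{eqDK}), we have $F_1(H)\ge\epsilon\ell(H)-C$. In particular $F_1$ attains its
minimum, and a minimizer is balanced.

Any two forms can be joined by a path $H_s=\sum e^{s\alpha_j}|y_j|^2$,
$s\in\mathbf R$, for a suitable basis $y_j$. By (c), the function $F_1(H_s)$ is convex.
If $H_0$ and $H_1$ are both balanced, it is therefore constant on $[0,1]$. Being real
analytic, it is then constant on $\mathbf R$. Properness forces all the $\alpha_j$ to
be equal, so $H_1$ is a multiple of $H_0$.
\end{proof}

\sect{Properness of the Mabuchi energy and of $E_1$}

In this section all $d_i=2$, so that $r=N-2c$. We write $q=(q_1,\dots,q_c)$ for the
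equations. By Bertini's theorem we may choose them so that each
$\{q_1=\cdots=q_i=0\}$ is a smooth complete intersection. For $y\in\C^c$, let $Q_y$ be
the symmetric matrix of $\sum y_iq_i$. We need three lemmas.

\begin{lemma}\label{lemdet}
Let $q_1,\dots,q_c$ be any linearly independent quadratic forms on $\C^N$ whose
differentials are independent at each nonzero common zero. Then $\det Q_y$ has log
canonical threshold at least $1$ at every $y_0\neq0$.
\end{lemma}

\begin{proof}
We use induction on $N$. Let $K=\ker Q_{y_0}$ and $k=\dim K$. Then $k<N$, and there is
nothing to prove if $k=0$.

The differential of $\sum y_{0,i}q_i$ vanishes on $K$. So the $q_i$ have no common zero
in $K\setminus\{0\}$. Choose a subspace $W\subset\C^c$ of dimension $k$ such that the
forms $Q_z|_K$, $z\in W$, still have no common zero there. A basis of $W$ then gives
$k$ linearly independent forms on $K$.

By induction, $p(z)=\det(Q_z|_K)$ has threshold at least $1$ on $W\setminus\{0\}$. It
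is homogeneous of degree $k$ in $k$ variables. Blowing up the origin shows that its
threshold at the origin is also at least $1$. Finally, for $z\in W$,
$$\det Q_{y_0+z}=c_1\,p(z)+O(|z|^{k+1}),\qquad c_1\neq0.$$
The lemma now follows from (b).
\end{proof}

The next lemma compares the integral (\ref{eqI}) with an integral over the ambient
space. For $R>0$, define a K\"ahler potential on $\PP$ by
$$\psi=\psi_{H,R}=\frac12\log\frac{H(x)^2+R^2|q(x)|^2}{|x|^4}.$$
Its restriction to $M$ is $\phi_H$.

\begin{lemma}\label{lemfourier}
For all $H$ and all $R>0$,
$$I(H)\le CR^{2c}\int_{\PP}e^{-N\psi}\omega^{N-1}+CR^{-r}.$$
\end{lemma}

\begin{proof}
Consider the Gaussian integral
$$\Gamma(y)=\int_{\C^N}e^{-H(x)+2\sqrt{-1}\,\textrm{Re}\sum y_iq_i(x)}\,dx.$$
In suitable $H$-orthonormal coordinates we have $\sum y_iq_i=\sum\sigma_jz_j^2$, with
$\sigma_j\ge0$ and $\prod\sigma_j=|\det Q_y|/\det H$. Hence
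\begin{equation}\label{eqgauss}
0<\Gamma(y)=\frac{\pi^N}{\det H}\prod_j(1+4\sigma_j^2)^{-1/2}\le\frac{C}{|\det Q_y|}.
\end{equation}
By Fubini's theorem,
$$I_R:=R^{2c}\int_{\C^N}e^{-H-R^2|q|^2}dx
=\pi^{-c}\int_{\C^c}e^{-|y|^2/R^2}\,\Gamma(y)\,dy.$$
The map $q$ is a submersion near $\hM\setminus\{0\}$. Working on compact subsets, we
see that $I(H)\le C\liminf_{R\to\infty}I_R$. Since $\Gamma$ is positive, it follows
that for every $R$,
$$I(H)\le C\int_{\C^c}\Gamma(y)\,dy\le CI_R+C\int_{|y|>R}\Gamma(y)\,dy.$$

By Lemma \ref{lemdet}, the function $|\det Q_y|^{-1}$ is locally integrable away from
the origin. It is homogeneous of degree $-N$, and $N>2c$. So by (\ref{eqgauss}), the
last integral is at most $CR^{2c-N}=CR^{-r}$.

To estimate $I_R$, note that
$$H+R^2|q|^2\ge H+R|q|-\frac14\ge|x|^2e^{\psi}-\frac14.$$
Integration along the lines through the origin then gives
$I_R\le CR^{2c}\int_{\PP}e^{-N\psi}\omega^{N-1}$.
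\end{proof}

\begin{lemma}\label{lemgit}
Suppose that $|q(x)|\le\kappa H'(x)$ for all $x\in\C^N$. Then, with $\epsilon$ as in
Theorem \ref{thm2},
$$\epsilon\,\ell(H')\le2c\,(\tau(H')+\log\kappa)+C.$$
\end{lemma}

\begin{proof}
Work in $H'$-orthonormal coordinates. On the unit ball we have $|dq_i|\le C\kappa$. The
intersection of $\hM$ with this ball has volume $(\deg M)\,\pi^m/m!$. The change of
coordinates contributes a factor $(\det H')^{-1}$ to $|\Omega|^2$. Hence
$$I(H')\ge C^{-1}e^{-N\tau(H')}\kappa^{-2c}.$$
On the other hand, Theorem \ref{thm2} and (\ref{eqI}) give
$I(H')\le Ce^{-r\tau(H')-\epsilon\ell(H')}$. The lemma follows, since $N-r=2c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By (e), it is enough to treat $F$. Put
$$E=E_M(\phi_H),\qquad T=\sup_M\phi_H-E\ge J(\phi_H).$$
Take $R=e^{E+\eta}$, where $\eta\ge0$ will be chosen below. None of the constants that
follow depends on $\eta$. Let $\psi=\psi_{H,R}$, and let $H'$ be the form given by (d).
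Write
$$p=E_{\PP}(\psi)-E=\tau(H')-E,\qquad b=\sup_{\PP}(\psi-\phi_{H'})\ge0.$$

We have $\psi\ge\log R+\log(|q_i|/|x|^2)$ for each $i$. Applying (\ref{eqres}) to
$q_1,\dots,q_c$ in turn, we find
$$NE_{\PP}(\psi)\ge mE+c\log R-C.$$
Since $m+c=N$, this gives $p\ge-C$. Now (\ref{eqI}), Lemma \ref{lemfourier} and (d)
yield
\begin{equation}\label{eqmain}
e^{-F(\phi_H)}\le Ce^{2c\eta-Np-\delta b}+Ce^{-r\eta}
\le Ce^{2c\eta-\delta(p+b)}+Ce^{-r\eta}.
\end{equation}

It remains to bound $p+b$ from below. We use the inequality $\psi\le\phi_{H'}+b$ in two
ways. First, restricting it to $M$ gives
$$T\le p+b+\ell(H').$$
Second, it implies that $|q|\le R^{-1}e^bH'$. Lemma \ref{lemgit} then gives
$$\epsilon\,\ell(H')\le2c\,(p+b-\eta)+C\le2c\,(p+b)+C.$$
Together these show that $\delta(p+b)\ge\delta'T-C$, where
$\delta'=\delta/(1+2c/\epsilon)$.

Choose $\eta=\delta'T/N$. Then $2c\eta-\delta'T=-r\eta$, and (\ref{eqmain}) becomes
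$$F(\phi_H)\ge\frac{r\delta'}{N}\,T-C\ge\frac{r\delta'}{N}\,J(\phi_H)-C.$$
\end{proof}

\end{document}
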